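\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\x{\times}
\DeclareMathOperator{\Cob}{Cob}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Cobfib}{\Cob_{\mathrm{fib}}}

\title[The parallelotope filtration of symplectic tori]{An elementary proof that the parallelotope filtration of a symplectic torus terminates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mu\~niz-Brea showed that the parallelotope filtration on the fibered Lagrangian cobordism group of a symplectic $2n$-torus vanishes at step $n+1$ when the base is a polarized tropical affine torus.
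The relations in this group come from immersed cobordisms.
We deduce the theorem from the pigeonhole principle and a single four-ended cobordism, which we build from a branched double cover of a cylinder.
The proof does not use the polarization.
We also show that the $n$-th step of the filtration is never zero.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
The Lagrangian cobordism group $\Cob(X)$ of a symplectic manifold, which goes back to Arnold \cite{Arn80}, is generated by Lagrangians in $X$, with one relation for each Lagrangian in $X\x\C$ with cylindrical ends.
When $X$ carries a Lagrangian torus fibration, mirror symmetry suggests comparing the subgroup generated by the fibers with the Chow group of $0$-cycles of the mirror \cite{SS21}.

On an abelian variety of dimension $n$, Bloch proved that the Pontryagin product of any $n+1$ zero-cycles of degree zero is rationally trivial \cite{Blo76}.
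Mu\~niz-Brea found a symplectic counterpart of this statement \cite{Mun24}.
In this paper we give a short proof of the symplectic theorem, using only textbook differential topology.

\subsection{Main result}
Let $B$ be a tropical affine torus and let $X=X(B)=T^*B/T^*_\Z B$.
Write $F_b\subset X$ for the fiber over $b\in B$, and $\Cobfib(X)\subset\Cob(X)$ for the subgroup that the fibers generate.
Throughout, $\Cob(X)$ is the group of \cite[Definition 2.8]{Mun24}, which we recall in Definition \ref{def:cob}.

The \emph{Pontryagin product} $F_b\star F_{b'}=F_{b+b'}$ makes $\Cobfib(X)$ a commutative ring, in which the differences $F_b-F_{b'}$ span an ideal $\Cobfib(X)_{\hom}$.
The powers
$$
F^i\Cobfib(X):=\Cobfib(X)_{\hom}^{\star i}
$$
of this ideal form the \emph{parallelotope filtration}.
We prove:

\begin{mainthm}[= Theorem \ref{thm:terminates}]\label{main:terminates}
Let $B$ be any tropical affine torus of dimension $n\geq1$ and let $X=X(B)$.
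Then $F^{n+1}\Cobfib(X)=0$.
\end{mainthm}

For polarized $B$ this is the main theorem of \cite{Mun24}.
As in that paper, the coefficients are integers and the cobordisms live in $X\x\C$.
The proof also works with gradings and with rank-one local systems (Remarks \ref{rmk:gradings} and \ref{rmk:local}).

An independent argument shows that the exponent is optimal.

\begin{mainthm}[= Theorem \ref{thm:sharp}]\label{main:sharp}
In the setting of Theorem \ref{main:terminates}, $F^{n}\Cobfib(X)\neq0$.
\end{mainthm}

\begin{remark}\label{rmk:polarization}
A remark in \cite[Section 1.2]{Mun24} says that the polarization is necessary.
It rests on \cite[Theorem 1.3]{SS21}, which concerns a smaller class of cobordisms, namely embedded ones that bound no holomorphic disks.
The definition of $\Cob(X)$ in \cite{Mun24} allows immersed cobordisms and puts no condition on their holomorphic disks, so that result does not apply to it.

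The particular cobordisms built in \cite{Mun24} are expected to be Floer-theoretically unobstructed.
This relies on a property of geometric composition that is left as an assumption in \cite[Section 5.1]{Mun24}, and it is not part of the theorem proved there.
We make no claim of unobstructedness for our cobordisms.
\end{remark}

\subsection{Connections with earlier work}
The proof in \cite{Mun24} regards fibers as sections of the dual fibration.
It uses the polarization to express these through tropical theta functions, and applies Hicks' surgery \cite{Hic20} to obtain Lagrangians lying over tropical hypersurfaces.
It then makes $n+1$ such hypersurfaces transverse and adds the cobordisms fiberwise, by composing Lagrangian correspondences.
None of these steps is needed here.

We use instead a four-term relation between fibers over a line, for which we claim no novelty.
For oriented circles in $T^*S^1$ it is part of Arnold's computation of the immersed cobordism group \cite{Arn80}, and for $T^2$ see Haug \cite{Hau15}.
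The closest statement is \cite[Lemma 2.14]{SS21}, where Sheridan and Smith prove it by surgery for four points on a \emph{closed} circle of rational slope in $B$.
They also point out that immersed cobordisms between fibers can exist when $B$ contains no tropical curve.
We prove the relation from scratch, using the familiar description of a Lagrangian in a cotangent bundle as a branched cover carrying a closed $1$-form.

The algebraic step is the usual argument for Bloch's theorem on a product of elliptic curves, where Abel's theorem is applied to each factor.
Our contribution is the observation that, for $\Cob(X)$, this argument works on every torus.

Lastly, the invariant behind Theorem \ref{main:sharp} is a characteristic number of the kind that occurs in the homotopy-theoretic description of immersed Lagrangian cobordism.
That description is due to Eliashberg and Audin in the exact case \cite{Eli84,Aud87}, and to Rathel-Fournier in general \cite{Rat24}.

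\subsection{Idea of the proof of Theorem \ref{main:terminates}}
Write $B=\R^n/\Lambda$, with integral tangent vectors spanned by $e_1,\dots,e_n$.
The line $\R e_k$ need not close up in $B$.
Even so, the fibers over it are products of a circle moving in a symplectic cylinder with a fixed $T^{n-1}$.
In the cylinder, two pairs of parallel circles whose heights have the same sum are cobordant.
Multiplying the cobordism by $T^{n-1}$ gives
$$
(F_{se_k}-F_0)\star(F_{te_k}-F_0)=0,\qquad s,t\in\R.
$$
The $n$ coordinate lines generate the group $B$.
Hence $\Cobfib(X)_{\hom}$ is a sum of $n$ ideals of square zero, and its $(n+1)$-st power vanishes.

\section{Background}

\subsection{Tropical affine tori}
A \emph{tropical affine torus} is a quotient $B=\R^n/\Lambda$ by a lattice of rank $n$, with $\Z^n\subset\R^n$ as its lattice of integral tangent vectors.
The associated symplectic manifold is
$$
X=X(B)=(\R^n/\Lambda)\x T^n,\qquad \omega=\sum_{k}dq_k\wedge dp_k,
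$$
where $q\in\R^n/\Lambda$ and $p\in T^n=(S^1)^n$, with $S^1=\R/\Z$.
We orient $T^n$ by $dp_1\wedge\dots\wedge dp_n$ and fix any Spin structure on it.
Each fiber $F_b=\{b\}\x T^n$ inherits these data.

\subsection{Lagrangian cobordisms}
Give $X\x\C$ the form $\omega+dx\wedge dy$, where $x+iy$ is the coordinate on $\C$.
An \emph{immersed Lagrangian cobordism} between tuples $(L_0^-,\dots,L_{k_-}^-)$ and $(L_0^+,\dots,L_{k_+}^+)$ of closed Lagrangians is a Lagrangian immersion $V\to X\x\C$ which, outside a compact subset of $V$, consists of the ends
$$
L_j^\pm\x\{\pm x\geq R,\ y=j\}
$$
for some $R>0$.
Any extra structure on $V$ must restrict on each end to the product of the given structure on $L^\pm_j$ with the standard one on the $x$-axis.

\begin{defn}[{\cite[Section 2.3]{Mun24}}]\label{def:cob}
The group $\Cob(X)$ is generated by the closed, embedded, oriented, Spin Lagrangians $L\subset X$ with $\omega(\pi_2(X,L))=0$.
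There is a relation $\sum_j L_j^-=\sum_j L_j^+$ for each oriented, Spin, immersed Lagrangian cobordism with clean self-intersections between tuples of generators.
\end{defn}

Here two sheets meet \emph{cleanly} if their intersection is a submanifold whose tangent space is the intersection of their tangent spaces.
The fibers are generators because $\pi_2(X,F_b)=0$.

\begin{lem}\label{lem:ring}
The formula $F_b\star F_{b'}=F_{b+b'}$ makes $\Cobfib(X)$ a commutative ring with unit $F_0$.
\end{lem}
\begin{proof}
Translation by $c\in B$ is a symplectomorphism of $X$.
It takes relations to relations and $F_b$ to $F_{b+c}$.
Thus the kernel of the surjection from the group ring $\Z[B]$ to $\Cobfib(X)$ is invariant under translation, so it is an ideal.
\end{proof}

\subsection{Differential topology}
We use three standard facts.
\begin{enumerate}
\item[(T1)] On a connected oriented surface without boundary, a compactly supported $2$-form of integral zero has a compactly supported primitive \cite[\S5]{BT82}.
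\item[(T2)] If $\Phi:N\x\R^m\to M$ is a submersion and $P\subset M$ is a submanifold, then $\Phi(\cdot,\tau)$ is transverse to $P$ for almost every $\tau$ \cite[Chapter 2, \S3]{GP74}.
\item[(T3)] A Spin structure on the boundary of a compact connected oriented surface extends over the surface if an even number of boundary circles carry the non-bounding structure; see \cite[Chapter IV]{Kir89}.
\end{enumerate}

\section{Filtering the cobordism group}

\subsection{A cobordism between pairs of circles}
Let $P\subset\R$ be a discrete subgroup, possibly zero.
Consider the surface $A=(\R/P)\x S^1$ with the form $dq\wedge dp$, and its circles $C_a=\{q=a\}$, oriented by $dp$.

\begin{lem}\label{lem:surface}
Let $a_0^\pm,a_1^\pm$ be real numbers with $a_0^-+a_1^-=a_0^++a_1^+$.
There is a connected, oriented, immersed Lagrangian cobordism $\Sigma\to A\x\C$ between $(C_{a_0^-},C_{a_1^-})$ and $(C_{a_0^+},C_{a_1^+})$ whose only self-intersections are finitely many transverse double points.
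\end{lem}

\begin{proof}
Take two copies of the cylinder $\C/i\Z$, numbered $j=0,1$, with coordinate $z=x+ip$.
Cut both along the segment $[-\frac12,\frac12]$ and glue them crosswise.
The result is a connected Riemann surface $\Sigma$ with a double cover $z:\Sigma\to\C/i\Z$.
Near each of its two ramification points there is a coordinate $u$ with $z=\pm\frac12+u^2$.

Let $D_\pm=\{|u|\leq\epsilon\}$ be disks around these points, where $\epsilon<\frac12$ and $2\epsilon<|t|$ for all non-zero $t\in P$.
Let $E_j^\pm$ be the end $\{\pm x\geq1\}$ of the $j$-th sheet.
The complement $W$ of the two disks and the four ends is open, connected and relatively compact.

\smallskip
\emph{A closed $1$-form.}
Choose a smooth function $w:\Sigma\to\C$ with
\begin{equation}\label{eq:w}
w=a_j^\pm-ij\ \text{ near }E_j^\pm,\qquad w=u\ \text{ near }D_\pm.
\end{equation}
Write $w=q-iy$ with $q,y$ real, and set
$$
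\eta=\im(w\,dz)=q\,dp-y\,dx.
$$
This form is closed wherever $w$ is holomorphic, so $d\eta$ has compact support in $W$.
Stokes' theorem on $\{|x|\leq1\}\subset\Sigma$ gives
$$
\int_W d\eta=a_0^++a_1^+-a_0^--a_1^-=0.
$$
By (T1), $d\eta=d\beta$ for a $1$-form $\beta$ with compact support in $W$.
Since $z$ is a local coordinate on $W$, we can write $\beta=\im(w'dz)$ for a function $w'$ with compact support in $W$.
Replace $w$ by $w-w'$.
Then \eqref{eq:w} still holds, and now $d\eta=0$.

\smallskip
\emph{The immersion.}
Define
$$
\iota=(q\bmod P,\ p,\ x+iy):\Sigma\to A\x\C.
$$
The real components of $\iota$ are, up to sign, those of $z$ and $w$.
At each point one of $z,w$ is a local coordinate, so $\iota$ is an immersion.
It is Lagrangian because
$$
\iota^*(dq\wedge dp+dx\wedge dy)=d\eta=0.
$$
By \eqref{eq:w} it maps $E_j^\pm$ diffeomorphically onto $C_{a_j^\pm}\x\{\pm x\geq1,\ y=j\}$.
The complex orientation of $\Sigma$ is $dx\wedge dp$ on all four ends, so $\iota$ is an oriented cobordism.

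\smallskip
\emph{General position.}
Let $\sigma$ be the covering involution and put $\Delta=w-w\circ\sigma$.
Two distinct points have the same image exactly when they are of the form $\zeta,\sigma\zeta$ with $\Delta(\zeta)\in P\subset\C$.
This does not happen on the ends, where $\im\Delta=\pm1$, nor on the disks, where $\Delta=2u$.
So such points form a compact set $K\subset W$.
Over $W$ both sheets are graphs in the coordinate $z$, so the double points are transverse if $\Delta|_W$ is transverse to $P$.

We may replace $\eta$ by $\eta+\sum_{l=1}^m\tau_l\,df_l$ with $f_l\in C_c^\infty(W)$ and $\tau\in\R^m$, changing $w$ accordingly.
Denote the new $\Delta$ by $\Delta_\tau$.
For $\zeta\in W$ we have $\zeta\neq\sigma\zeta$, so a function supported near $\zeta$ can change $\Delta(\zeta)$ by any given amount.
By compactness, finitely many $f_l$ make $(\zeta,\tau)\mapsto\Delta_\tau(\zeta)$ a submersion on $N\x\R^m$, for some open neighborhood $N\subset W$ of $K$.
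For small $\tau$ all double points come from $N$, and by (T2) we can choose such a $\tau$ so that they are transverse.
They are then isolated, hence finite in number.
\end{proof}

\subsection{Fibers over a coordinate line}

\begin{prop}\label{prop:relation}
For all $k\in\{1,\dots,n\}$ and $s,t\in\R$,
$$
F_0+F_{(s+t)e_k}=F_{se_k}+F_{te_k}\quad\text{in }\Cob(X).
$$
\end{prop}

\begin{proof}
Let $P=\{a\in\R\mid ae_k\in\Lambda\}$, which is a discrete subgroup of $\R$.
Write $T^n=S^1\x T^{n-1}$, where $S^1$ is the $k$-th factor and $T^{n-1}$ is oriented so that the orientations agree.
The map
$$
A\x T^{n-1}\to X,\qquad (q,p,p')\mapsto\big(qe_k,(p,p')\big)
$$
is an injective immersion.
It pulls $\omega$ back to $dq\wedge dp$ and takes $C_a\x T^{n-1}$ to $F_{ae_k}$.

Apply Lemma \ref{lem:surface} with $(a_0^-,a_1^-)=(0,s+t)$ and $(a_0^+,a_1^+)=(s,t)$.
The composite
$$
V=\Sigma\x T^{n-1}\longrightarrow A\x T^{n-1}\x\C\longrightarrow X\x\C
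$$
is an isotropic immersion of a manifold of dimension $n+1$.
It is therefore an oriented Lagrangian cobordism between $(F_0,F_{(s+t)e_k})$ and $(F_{se_k},F_{te_k})$.
The second arrow is an injective immersion, so the self-intersections of $V$ are the products of the transverse double points of $\Sigma$ with $T^{n-1}$.
These are clean.

Like every Spin structure on $S^1\x T^{n-1}$, the one we fixed is a product $\mathfrak s\x\mathfrak s'$.
Put $\mathfrak s$ on each of the four ends of $\Sigma$.
The number of non-bounding circles is $0$ or $4$, so by (T3) this extends to a Spin structure on $\Sigma$.
Its product with $\mathfrak s'$ is the required Spin structure on $V$.
\end{proof}

\subsection{The filtration terminates}

\begin{thm}\label{thm:terminates}
Let $B$ be a tropical affine $n$-torus and $X=X(B)$.
Then $F^{n+1}\Cobfib(X)=0$.
\end{thm}

\begin{proof}
Let $J_k\subset\Cobfib(X)_{\hom}$ be the ideal of $\Cobfib(X)$ generated by the classes $F_{te_k}-F_0$ with $t\in\R$.
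By Proposition \ref{prop:relation},
$$
(F_{se_k}-F_0)\star(F_{te_k}-F_0)=F_{(s+t)e_k}-F_{se_k}-F_{te_k}+F_0=0,
$$
so $J_k\star J_k=0$.
Every fiber is a product $F_{b_1e_1}\star\dots\star F_{b_ne_n}$, and is thus congruent to $F_0$ modulo $J_1+\dots+J_n$.
Hence
$$
\Cobfib(X)_{\hom}=J_1+\dots+J_n.
$$
The $(n+1)$-st power of this ideal is the sum of the products $J_{k_1}\star\dots\star J_{k_{n+1}}$.
Each of them has a repeated index, and so is zero.
\end{proof}

This completes the proof of Theorem \ref{main:terminates}.
We record how to include the other data that Lagrangians are often required to carry.

\begin{remark}[Gradings]\label{rmk:gradings}
Measure phases with $\bigwedge_l(dp_l-i\,dq_l)$ on $X$, so that fibers have phase zero, and with $dx+i\,dy$ on $\C$.
Away from the ramification points, write $\eta=df$ locally, and let $\lambda_1,\lambda_2$ be the eigenvalues of the Hessian $H$ of $f$ in the coordinates $(x,p)$.
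Since $y=-f_x$ and $q=f_p$,
$$
\iota^*\big((dx+i\,dy)\wedge(dp-i\,dq)\big)=\det(1-iH)\,dx\wedge dp.
$$
So $-\arctan\lambda_1-\arctan\lambda_2$ is a real lift of the phase of $V$.
It vanishes on the ends, where $H=0$, and on the punctured disks, where $f$ is harmonic.
It therefore extends to a grading of $V$ that induces the same grading on all four fibers.
\end{remark}

\begin{remark}[Local systems]\label{rmk:local}
Suppose that Lagrangians carry rank-one local systems with holonomy in an abelian group $U$.
Fibers are then indexed by the group $B\x U^n$, which is generated by the images of $n$ coordinate copies of $\R\x U$.
The surface $\Sigma$ is a sphere with four punctures.
For any $\xi,\xi'\in U$ it has a local system with holonomies $1,\xi\xi'$ on the negative ends and $\xi,\xi'$ on the positive ends.
Thus Proposition \ref{prop:relation} holds for $s,t\in\R\x U$, and the proof of Theorem \ref{thm:terminates} is unchanged.
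Taking $U=\Z/2$ lets the Spin structures of the fibers vary.
\end{remark}

\section{Sharpness}
This section is not needed for Theorem \ref{main:terminates}.
We construct a homomorphism $\Cob(X)\to\Q$ that is non-zero on the $n$-th step of the filtration.

The periods of $\omega$ span a finite-dimensional $\Q$-subspace $\Pi\subset\R$.
We can therefore choose $t_1,\dots,t_n\in\R$ and $\Q$-linear maps $\chi_1,\dots,\chi_n:\R\to\Q$ with
$$
\chi_j(\Pi)=0,\qquad \chi_j(t_k)=\delta_{jk}.
$$
A differential form $\alpha$ defines a rational cochain $\chi_j\alpha$ on smooth singular chains, by $c\mapsto\chi_j(\int_c\alpha)$.
Stokes' theorem gives $\delta(\chi_j\alpha)=\chi_j(d\alpha)$.
The cochain $\chi_j\omega$ vanishes on cycles, so $\chi_j\omega=\delta\beta_j$ for some rational $1$-cochain $\beta_j$ on $X$, which we fix.
On a closed oriented Lagrangian $L$ each $\beta_j$ restricts to a cocycle, and we set
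$$
\nu(L)=\big\langle[\beta_1|_L]\smile\dots\smile[\beta_n|_L],[L]\big\rangle\in\Q.
$$

\begin{lem}\label{lem:nu}
The numbers $\nu(L)$ define a homomorphism $\nu:\Cob(X)\to\Q$.
\end{lem}
\begin{proof}
Let $V$ be an oriented immersed Lagrangian cobordism, with its ends cut off at constant values of $x$.
The cochain $\beta_j+\chi_j(x\,dy)$ on $X\x\C$ has coboundary $\chi_j(\omega+dx\wedge dy)$, so it pulls back to a cocycle on $V$.
On $\partial V$ this cocycle agrees with $\beta_j$.
The product of the $n$ resulting classes is defined on all of $V$, so it vanishes on $[\partial V]$.
This says that $\sum\nu(L_l^+)=\sum\nu(L_l^-)$.
\end{proof}

\begin{thm}\label{thm:sharp}
The class $(F_{t_1e_1}-F_0)\star\dots\star(F_{t_ne_n}-F_0)\in F^n\Cobfib(X)$ has infinite order.
\end{thm}
\begin{proof}
For $b\in\R^n$ let $\gamma_k(b)$ be the $k$-th coordinate circle of $F_b$.
Moving this circle along the segment from $0$ to $b$ sweeps out a cylinder of area $b_k$ with boundary $\gamma_k(b)-\gamma_k(0)$.
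Hence $\beta_j(\gamma_k(b))=M_{jk}+\chi_j(b_k)$, where $M_{jk}=\beta_j(\gamma_k(0))$, and
$$
\nu(F_b)=\det\big(M_{jk}+\chi_j(b_k)\big)_{j,k}.
$$
The value of $\nu$ on the given class is thus
$$
\sum_{\varepsilon\in\{0,1\}^n}(-1)^{n-(\varepsilon_1+\dots+\varepsilon_n)}\det\big(M+\diag(\varepsilon_1,\dots,\varepsilon_n)\big).
$$
The determinant is affine in each $\varepsilon_k$, so this sum is its coefficient of $\varepsilon_1\cdots\varepsilon_n$, which is $1$.
\end{proof}

\end{document}
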